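# Sharp limits on the thermal window of the response function in a spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of a spin glass at a temperature $T_m$ is sensitive only to the part of the thermal history that is spent in a narrow window around $T_m$. We determine how narrow such a window can be. For heat-bath dynamics of $N$ Ising spins with an arbitrary Hamiltonian, cooled from equilibrium, any further thermal history is proved to be equivalent to an isothermal wait with an Arrhenius effective age. The error is at most of order $N^{3/2}$ times the total variation of $\ln T$, for all times and all couplings. Halts can therefore be irrelevant to an ageing response only at a relative distance of at least order $N^{-3/2}$ from $T_m$. The exponent is optimal: we construct a model that attains it, although its equilibrium state is asymptotically unchanged across the window. We also prove that, for every Hamiltonian, the imprinted history survives an undercooling of any depth after an explicit recovery time.

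## I. Introduction

Ageing in spin glasses [1] depends on temperature in a remarkably selective way [2]. Jonason and Nordblad [3] measured the response function of Ag(11 at% Mn) at $T_m=27$ K after controlled thermal histories. A halt of 1000 s above 30 K, or at 20 K, left the response unchanged, whereas a halt close to $T_m$ aged it. They concluded that only a narrow temperature window matters, and that the imprint of the cooling survives a visit to lower temperatures.

The width of the window has been discussed within particular pictures. In the droplet model it is set by temperature chaos [4], and ghost domains carry the memory [5]. Alternatively, a separation of activated time scales can give both effects without chaos [6]. Experiments and simulations on small temperature shifts find cumulative ageing, described by an effective age, followed by a crossover to rejuvenation [7,8]. Recent large simulations relate rejuvenation and memory to several growing lengths [9]. The simplest cumulative rule, $T\ln t$ scaling, comes from independent barriers, and it has been examined numerically for interacting moments [10]. These works do not say how narrow a window the dynamics permits, or with what error the cumulative rule must hold.

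The general response inequalities of stochastic thermodynamics do not settle this either. For arbitrary changes of the rates they grow as the square root of the elapsed time [11,12]. They can be expressed through the entropy production when only the barriers are perturbed, with the largest barrier perturbation as a prefactor [12,13]. A change of temperature alters the Boltzmann weights as well as all barriers.

In this paper we derive bounds that contain neither the time nor the barriers, and show that the resulting limit on the window is attained. The work is entirely analytical. To our knowledge, the error bound for cumulative ageing and the sharp exponent 3/2 are new.

## II. Model

The system has $N$ spins $\sigma_i\in\{0,1\}$ and an arbitrary energy function $E$ with minimum zero. Some configurations may be forbidden. Two allowed configurations that differ in one spin form a link $\gamma=(x,x')$. With $U=E/T$, the heat-bath rate is

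$$k_{xx'}=\frac{1}{1+e^{U(x')-U(x)}}=e^{U(x)}c_\gamma,\qquad c_\gamma=\frac{1}{e^{U(x)}+e^{U(x')}} .\tag{1}$$

Here $k_B=1$, and time is measured in microscopic flip times. There are at most $e^N$ configurations and at most $N2^{N-1}\le e^N$ links. Finite Edwards–Anderson and Sherrington–Kirkpatrick samples are special cases.

A protocol is a positive function $T(s)$ of bounded variation that ends at $T_m$. We write $\ell$ for the total variation of $\ln T$, and $\Theta$ for the sum of all decreases of $T$. Proofs are given for piecewise constant protocols. Other protocols are uniform limits of these with no larger $\ell$ and $\Theta$, and the bounds pass to the limit.

Distributions are compared in the total variation distance

$$\|p-p'\|=\max_{|f|\le1/2}\Big|\sum_x[p(x)-p'(x)]f(x)\Big| .$$

Let $\chi_x$ be the response measured from configuration $x$ by some fixed procedure. It may be the zero field cooled susceptibility or its relaxation rate $S(t)$. The observed response is $\chi=\sum_xp(x)\chi_x$, so two preparations obey

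$$|\chi-\chi'|\le\Delta\,\|p-p'\|,\qquad \Delta=\max_x\chi_x-\min_x\chi_x .\tag{2}$$

We need a few properties of the evolution at constant temperature. Let $L$ be the generator, let $p_s$ start from a configuration $x_0$, and put $G=N+U(x_0)\ge1$.

By detailed balance, $\psi_s=p_se^{U}$ solves $\partial_s\psi=L\psi$, and hence $\psi_s\le e^{U(x_0)}$. The probability that $U\ge G+u$ is therefore at most $e^{-u}$, which gives

$$\langle U\rangle_s\le G+1,\qquad \langle U^2\rangle_s\le (G+2)^2 .\tag{3}$$

The current and the activity on a link are

$$j_\gamma=c_\gamma[\psi(x)-\psi(x')],\qquad a_\gamma=c_\gamma[\psi(x)+\psi(x')] .$$

The quantity $\sum_x p_s\ln\psi_s$ starts at $U(x_0)$ and is never below $-N$. It decreases at the rate $\sum_\gamma j_\gamma\ln[\psi(x)/\psi(x')]\ge2\sum_\gamma j_\gamma^2/a_\gamma$. Thus

$$\int_0^\infty ds\sum_\gamma j_\gamma^2/a_\gamma\le G/2 .\tag{4}$$

For an observable $f$ measured at time $t$, put $\phi_s=e^{(t-s)L}f$ and $\nabla_\gamma\phi=\phi(x')-\phi(x)$. Differentiating $\langle\phi_s^2\rangle_s$ gives

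$$\int_0^tds\sum_\gamma a_\gamma(\nabla_\gamma\phi_s)^2=\mathrm{Var}_t f .\tag{5}$$

For every $s\le t$ we have $d\langle f\rangle_t/dt=\langle L\phi_s\rangle_s=\sum_\gamma j_\gamma\nabla_\gamma\phi_s$. Integration over $s$ and the Cauchy–Schwarz inequality yield

$$\Big|\frac{d\langle f\rangle_t}{dt}\Big|\le\frac1t\Big(\frac G2\,\mathrm{Var}_tf\Big)^{1/2}.\tag{6}$$

This is a form of the known uncertainty relation for state observables [14].

Finally, $L$ is self-adjoint for the weights $e^{-U}\le1$, and $\mu e^{-2\mu\tau}\le1/(2e\tau)$ for all $\mu\ge0$. The spectral theorem then gives, for $|f|\le1/2$,

$$\sum_\gamma c_\gamma(\nabla_\gamma\phi_s)^2\le\frac{e^N}{8e\,(t-s)} .\tag{7}$$

## III. Results

We begin with the way in which cooling rates and wait times combine. Associate with a protocol a barrier level $b(s)$ and an effective age by

$$\frac{db}{ds}=T\,e^{-b/T},\qquad b(0)=0,\qquad t_{\rm eff}=e^{b_{\rm final}/T_m}-1 .\tag{8}$$

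At constant temperature, $e^{b/T}$ increases by the elapsed time. A wait at $T_m$ thus adds its duration to $t_{\rm eff}$, and the preceding cooling contributes a fixed offset. A single halt of length $t_s$ at $T_s$ gives $1+t_{\rm eff}=(1+t_s)^{T_s/T_m}$.

**Theorem 1.** *Let $p$ be the distribution obtained from $x_0$ by any protocol with $T(s)\ge T_{\min}$. Let $p^{\rm iso}$ be the distribution obtained from $x_0$ by waiting $t_{\rm eff}$ at $T_m$. Then*

$$\|p-p^{\rm iso}\|\le9\,\ell\,\big[N+E(x_0)/T_{\min}\big]^{3/2}.\tag{9}$$

*Proof.* Let $Q(T,b)$ be the distribution reached from $x_0$ after the time $t=e^{b/T}-1$ at constant $T$. The main step is to show that, at fixed $b$ and for $|f|\le1/2$,

$$\Big|\frac{\partial\langle f\rangle_{Q(T,b)}}{\partial\ln T}\Big|\le9\,G^{3/2}.\tag{10}$$

The operator $-\partial/\partial\ln T$ acts on the duration and on the rates. Applied to $t$, it gives

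$$(1+t)\ln(1+t)=\int_0^t[1+\ln(1+s)]\,ds .$$

Applied to $\ln k_{xx'}$, it gives $U(x)+\ln c_\gamma+H_\gamma$. Here $H_\gamma\in[0,\ln2]$ is the entropy of the two probabilities $c_\gamma e^{U(x)}$ and $c_\gamma e^{U(x')}$.

Since $\langle L\phi_s\rangle_s$ does not depend on $s$, Duhamel's formula gives $-\partial\langle f\rangle/\partial\ln T=R_1+R_2$, with

$$R_1=\int_0^tds\sum_\gamma\omega_\gamma\,j_\gamma\nabla_\gamma\phi_s,\qquad R_2=\int_0^tds\,\langle U\,L\phi_s\rangle_s ,$$

$$\omega_\gamma=z_\gamma+1+H_\gamma,\qquad z_\gamma(s)=\ln[(1+s)c_\gamma].$$

The variable $z_\gamma$ compares the age with the barrier of the link, and $|\omega_\gamma|\le|z_\gamma|+2$. We divide $R_1$ into three parts.

*Active links, $|z_\gamma|\le2G$.* By Cauchy–Schwarz, (4) and (5), these contribute at most

$$(2G+2)(G/8)^{1/2}\le1.5\,G^{3/2}.$$

*Frozen links, $z_\gamma<-2G$.* Use $|j_\gamma|\le c_\gamma e^{G-N}$, $|\nabla_\gamma\phi|\le1$ and $c_\gamma ds=e^{z_\gamma}dz_\gamma$. Summed over links, the contribution is at most

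$$e^{G}\int_{2G}^\infty(u+2)e^{-u}du=(2G+3)e^{-G}\le1.9\,G^{3/2}.$$

*Equilibrated links, $z_\gamma>2G$.* Orient $\gamma$ so that $\psi(x)>\psi(x')$, and consider the set on which $\psi\ge\psi(x)$. Every link leaving this set carries an outward current, so $j_\gamma$ is at most the rate at which the set loses probability. Equation (6), applied to its indicator, gives $j_\gamma^2\le G/(8s^2)$.

Since $c_\gamma\le1/2$, such links occur only for $s>1$, and $1/c_\gamma\le2se^{-z_\gamma}$. The function $(z+2)^2e^{-z}$ decreases for $z>0$. Hence

$$\sum_{\gamma:\,z_\gamma>2G}\frac{\omega_\gamma^2j_\gamma^2}{c_\gamma}\le\frac{G(2G+2)^2}{4s}\,e^{N-2G}.$$

Combine this with (7) by Cauchy–Schwarz, and use $G\ge N$. The contribution is at most

$$\frac{(2G+2)\,G^{1/2}}{(32e)^{1/2}}\int_0^t\frac{ds}{\sqrt{s(t-s)}}\le1.4\,G^{3/2}.$$

We divide $R_2$ at $s=t/2$, a standard device for parabolic equations. For $s<t/2$, apply (6) to the process started at $x$. This gives

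$$|L\phi_s(x)|\le\frac{[(N+U(x))/8]^{1/2}}{t-s}.$$

By (3), the first half of $R_2$ is at most $(\ln2)(G+2)[(2G+1)/8]^{1/2}\le1.3\,G^{3/2}$.

For $s>t/2$, use $L\phi_s=-\partial_s\phi_s$ and integrate by parts. The second half equals

$$-\big[\langle U\phi_s\rangle_s\big]_{t/2}^{t}+\int_{t/2}^tds\sum_x\dot p_s(x)\,U(x)\phi_s(x).$$

The boundary terms are at most $G+1\le2G^{3/2}$. Equation (6), applied to the observable $U\phi_s$, bounds the integral by $(\ln2)(G+2)(G/8)^{1/2}\le0.8\,G^{3/2}$. The six constants add up to 8.9, which proves (10).

Now follow the protocol, comparing the true distribution with $Q(T(s),b(s))$. At constant temperature both evolve with the same stochastic matrix, by (8), so their distance cannot increase. At a jump from $T$ to $T'$, the true distribution and $b$ are unchanged. By (10), $Q$ moves by at most $9[N+E(x_0)/T_{\min}]^{3/2}|\ln(T'/T)|$. Summing over the jumps gives (9). ∎

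For a random initial configuration, the right-hand side of (9) is to be averaged. The next estimate shows that cooling from equilibrium keeps the initial energy of order $N$, however strong the couplings are.

**Lemma.** *Suppose that initially $p(x)\le e^{[E_0-E(x)]/T(0)}$, and let $y\ge0$. One can discard trajectories of total probability at most $\ell e^{N-y}$ so that the remaining weights obey, at all times,*

$$\tilde p_s(x)\le\exp\frac{E_0+y\Theta-E(x)}{T(s)} .\tag{11}$$

*Proof.* We maintain the bound $\tilde p\le e^{(g-E)/T}$, starting from $g=E_0$. At constant temperature it is preserved by the maximum principle. On heating it is also preserved: the right-hand side increases where $E\ge g$, and it remains above 1 where $E<g$.

At a drop from $T$ to $T'$, raise $g$ by $y(T-T')$. Subdividing the drop, we may assume $T/T'\le e$. Put $u=(E-g)/T$, with the old value of $g$, and $\kappa=T/T'-1$. The bound changes from $e^{-u}$ to $e^{-u-(u-y)\kappa}$, so it can fail only where $u>y$. There the excess weight is at most

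$$e^{-u}(u-y)\kappa\le e^{-y-1}\kappa\le e^{-y}\ln(T/T').$$

Discard the excess, and sum over configurations and drops. ∎

Equilibrium at $T_0$ satisfies the hypothesis with $E_0=0$. After monotone cooling to any $T\ge T_{\min}$, we have $\Theta=T_0-T$, and (11) gives

$$\mathrm{Prob}(E\ge yT_0)\le[1+\ln(T_0/T_{\min})]\,e^{N-y}.\tag{12}$$

The average of (9) over such a preparation is therefore at most $KN^{3/2}\ell$, where $K$ depends only on $T_0/T_{\min}$.

We turn to the temperature shift experiments of Ref. [3]. In the reference protocol the sample is cooled monotonically from equilibrium at $T_0$ to $T_m$. If $T_s<T_m$, it is then cooled to $T_s$ and reheated to $T_m$. The rates are arbitrary but fixed.

Let $A_s\Delta$ be the supremum of the change in the response caused by inserting a halt at $T_s$, over all durations. Let $A_m\Delta$ be the corresponding supremum for a final wait at $T_m$. Thus $A_m$ measures the ageing, and halts at $T_s$ are irrelevant when $A_s$ is small. Put $\delta=|\ln(T_s/T_m)|$.

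**Corollary.** *For every Hamiltonian, $|A_m-A_s|\le4KN^{3/2}\delta$. In particular, if $A_s<A_m$, then*

$$\delta\ \ge\ \frac{A_m-A_s}{4K}\;N^{-3/2}.\tag{13}$$

*Proof.* Apply Theorem 1 from the first arrival at $\max(T_s,T_m)$, so that $\ell\le2\delta$. In both series of experiments, $t_{\rm eff}$ increases continuously from the reference value to infinity. Each wait can therefore be paired with a halt of the same $t_{\rm eff}$, and conversely. Both resulting distributions lie within $2KN^{3/2}\delta$ of the same isothermal one. Now use (2). ∎

The second observation of Ref. [3], that undercooling leaves the imprint intact, holds for every Hamiltonian once a recovery time is allowed. The proof uses the valley and path arguments familiar from metastability and simulated annealing [15]. The Lemma makes them uniform in the Hamiltonian and the protocol.

**Theorem 2.** *Starting from $x_0$, let the sample make any excursion with $T(s)\le T_m$ and then wait $t_r$ at $T_m$. Choose $b_*\ge0$ such that $\int e^{-b_*/T(s)}ds\le1$ over the excursion. For $0<\eta<1$, put*

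$$y=N+\ln\frac{1+\ell}{\eta},\qquad W=E(x_0)+b_*+y(\Theta+T_m).$$

*If $\ln t_r\ge W/T_m+2N+2\ln(1/\eta)$, then omitting the excursion changes the final distribution by at most $2\eta$.*

*Proof.* Apply the Lemma with $E_0=E(x_0)$. In addition, discard each trajectory when its energy first exceeds $W$, which preserves (11).

A link that leads above $W$ has $c_\gamma\le e^{-W/T}$. By (1) and (11), the flux through it is at most $e^{-y}e^{-b_*/T(s)}$. The total discarded probability is therefore at most $(\ell+1)e^{N-y}=\eta$.

Every surviving trajectory ends at a configuration $x_1$ that is joined to $x_0$ by a self-avoiding path with $E\le W$. This path has at most $e^N$ links, each with $1/c_\gamma\le2e^{W/T_m}$ at $T_m$. For $\phi=e^{t_rL}f$ with $|f|\le1/2$, Cauchy–Schwarz along the path and (7) give

$$|\phi(x_1)-\phi(x_0)|^2\le e^{2N+W/T_m}/t_r\le\eta^2 .$$

Adding the discarded probability proves the claim. ∎

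For an abrupt halt of length $t_s\ge1$ at $T_s$, take $b_*=T_s\ln t_s$. After cooling from equilibrium, (12) bounds $E(x_0)$. At fixed $\eta$ and fixed temperature ratios, a sufficient recovery time is then

$$t_r=t_s^{\,T_s/T_m}\,e^{O(N)} .\tag{14}$$

This is much shorter than the halt when $(1-T_s/T_m)\ln t_s\gg N$. Since $x_0$ is arbitrary, the earlier imprint is retained just as it would be without the excursion.

It remains to show that the limit (13) can be reached.

**Theorem 3.** *For every $0<\eta<1$ there is a constant $C_\eta$ with the following property. Fix $T_0=20T_m$, the cooling and heating rates, and an observation time. For every large $N$ divisible by 25 there is a model whose zero field cooled susceptibility has*

$$A_m\ge1-\eta,\qquad A_s\le\eta$$

*for all $T_s\in[T_m/2,2T_m]$ with $\delta\ge C_\eta N^{-3/2}$. Hence the exponent 3/2 in (9) and (13) cannot be lowered.*

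*Proof.* Set $T_m=1$, $N=25M$ and $D=\lceil(640M/\eta)^{1/2}\rceil$. We omit the constant that shifts the minimum energy to zero.

*The model.* Take two chains, $\alpha=1,2$, of $8M$ spins each, with the constraint $\sigma^\alpha_{i+1}\le\sigma^\alpha_i$. Each chain has one wall, whose position is its number of ones. A spin equal to 1 has energy $B_\alpha$ on an odd site and $-B_\alpha-10$ on an even site. Position $2n$ is then a well of energy $-10n$, and position $2n+1$ is a top of energy $-10n+B_\alpha$. Choose $B_2=B$ and $B_1=B+M\ln2$.

Add three groups of spins:

- $M$ *gate* spins of zero energy, which must all be 0 while wall 2 is on a top.
- $7M$ *start* spins of zero energy, which must all be 0 unless both walls are at position 0.
- $M$ *probe* spins, each of energy $-10\sigma$, which must all be 0 unless both wall positions lie in $[2M-2D,\,2M+2D]$.

The magnetic field couples only to the probe spins. All constraints are strong coupling limits of pair interactions. For example, the gate constraint is $\sigma_{\rm gate}\sum_n(\sigma^2_{2n-1}-\sigma^2_{2n})=0$, where the superscript labels the chain.

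*Reduction to a walk.* Let $B\to\infty$ at fixed $M$, and put $\lambda=e^{-B_1/T}$. The generator is $L_0+\lambda L_1+O(\lambda^2)$. The fast part $L_0$ contains the flips of the three groups and the descents from a top, which occur at rate 1 on each side. Its closed classes are labelled by the pair of wells $(n_1,n_2)$.

Let $\Pi=\lim_{s\to\infty}e^{sL_0}$. First order degenerate perturbation theory for finite matrices [16] gives

$$e^{(2\theta/\lambda)L}\to e^{2\theta\,\Pi L_1\Pi}\,\Pi ,$$

uniformly for $T\in[1/2,2]$ and for $\theta$ in compact subsets of $(0,\infty)$.

The limit is a walk on $\{0,\dots,4M\}^2$. Each of its rates is the climbing rate, multiplied by the equilibrium probability that the three groups permit the climb. Thus $n_1$ steps forwards and backwards at rates 1 and $\rho$, and $n_2$ at rates $r$ and $r\rho$, where

$$\rho=e^{-10/T},\qquad r=2^{M(1/T-1)}.\tag{15}$$

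There are two modifications. Steps out of the origin are slowed by $2^{7M}$. Steps out of the square $\mathcal S=[M-D,M+D]^2$ are slowed by $\Phi=(1+1/\rho)^M$. The stationary weight $w$ is $\rho^{-n_1-n_2}$, multiplied by $2^{7M}$ at the origin and by $\Phi$ in $\mathcal S$.

The law of the walls in fact converges uniformly over all $\theta\ge0$. For small $\theta$, a wall moves with probability $O(\theta)$, uniformly in $B$. For large $\theta$, note that the Gibbs state converges to the stationary state of the limit, and that the distance to the Gibbs state never increases with time.

As $B\to\infty$, no wall climbs during the ramps or the measurement. Each probe spin then has the response $\chi_0=(1-e^{-t})/(4\cosh^25)$ in $\mathcal S$ and zero response outside. Starting from a top gives a value between these. Hence, per probe spin, $\Delta\to\chi_0$ and $\chi\to\chi_0\,\mathrm{Prob}(\mathcal S)$.

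At $T_0=20$ the origin has weight $2^{7M}>e^{4.8M}$, and every other point has weight at most $e^{4M}$. The walk therefore starts at the origin with probability $1-o(1)$ as $M\to\infty$, and the reference response is $o(1)\chi_0$.

*The path of the walk.* Remove the slowing at the origin, and use a time $u$ in which the faster wall has forward rate 1. The slower wall then has forward rate $r'=\min(r,1/r)$. Put $v=1-\rho\ge1/2$.

Until the walk enters $\mathcal S$ or a wall reaches well $4M$, the two walls are independent walks reflected at 0. Each has the form $Z(u)-\min_{u'\le u}Z(u')$. Here $Z$ is a free walk with drift $v$ or $r'v$ and variance at most $2u$. The probability that $Z$ ever reaches $-k$ is $\rho^k$.

By Kolmogorov's inequality, both reflected walks stay within $D$ of their drift lines for all $u\le10M$, except with probability

$$160M/D^2+2\rho^{D/2}\le\eta/4+o(1).$$

We consider the paths for which this holds.

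*Waiting at $T_m$.* Here $r'=1$, so the walk enters $\mathcal S$ by $u=M/v$. This corresponds to $\theta\le2M\,2^{7M}<e^{5M}$. The exit rate from $\mathcal S$ is at most $4/\Phi\le4e^{-10M}$. All waits with $e^{5M}\le\theta\le e^{9M}$ therefore give $\mathrm{Prob}(\mathcal S)\ge1-\eta/4-o(1)$.

*Halting at $T_s$.* For $T_s\in[1/2,2]$ we have $|1/T_s-1|\ge\delta/2$. If $\delta\ge15D/M^2$ and $M$ is large, (15) gives $r'<1-4D/M$.

Entering $\mathcal S$ would require $vu\le M+2D$ and $r'vu\ge M-2D$. Together these imply $r'\ge1-4D/M$, which is excluded. The walk therefore misses $\mathcal S$, and the faster wall reaches well $4M$ by $u=5M/v$.

The point $n$ reached at that moment has $w(n)\ge\rho^{-4M}$. By stationarity, the probability of being in $\mathcal S$ at any given later time is at most

$$\frac{w(\mathcal S)}{w(n)}\le(2D+1)^2\,2^M\rho^{M-2D}=o(1),$$

since $\Phi\le(2/\rho)^M$ and $\rho\le e^{-5}$. Thus $\mathrm{Prob}(\mathcal S)\le\eta/4+o(1)$ for a halt of any duration.

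Finally, $15D/M^2\le C_\eta N^{-3/2}$ for a suitable $C_\eta$. Choosing first $M$ and then $B$ large completes the proof. ∎

## IV. Discussion

The two observations of Ref. [3] have a different status. Retention of the imprint under undercooling follows from the heat-bath dynamics alone when the logarithm of the time is large compared with the number of spins. In that regime it cannot distinguish between droplet and hierarchical pictures. Irrelevance of halts just above $T_m$ is more demanding. When $N^{3/2}\delta\ll1$, such a halt acts as a longer wait at $T_m$, for any barrier structure and on any time scale.

The exponent has a simple origin. Two processes with equal rates at $T_m$ can have activation energies that differ by an amount of order $NT_m$, because an entropy of order $N$ can compensate for the difference. Their relative speed then changes by order $N\delta$. A stored energy of order $NT_m$ can drive order $N$ successive steps, which measure the relative speed with a precision $N^{-1/2}$. This is the familiar relation between the cost and the precision of a Brownian clock [17]. The model of Theorem 3 combines the two effects, and Theorem 1 shows that no other mechanism does better.

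This resolution exceeds that of any equilibrium state. The Gibbs distribution $\pi_T$ has $\langle U\rangle\le N$, since $\langle U\rangle$ is at most its entropy. Its total variation speed with respect to $\ln T$ is $\frac12\langle|U-\langle U\rangle|\rangle\le N$, so

$$\|\pi_{T_s}-\pi_{T_m}\|\le N\delta .$$

At the edge of the window in Theorem 3, this distance is $O(N^{-1/2})$. Halts have become irrelevant while the whole equilibrium distribution is still asymptotically unchanged. This gives a rigorous example in support of the view [6] that a selective response need not signal temperature chaos.

The results have limitations. For a bulk sample, (9) is useful when applied to independently relaxing regions, or to a finite box large enough to reproduce the response. Equation (13) then requires such a region to contain at least of order $\delta^{-2/3}$ spins if $A_m-A_s$ is to remain of order one. At the separation $\delta\approx0.1$ of Ref. [3], our constants give no useful numerical restriction. The amplitudes are also measured against $\Delta$, which may exceed the typical response. The model of Theorem 3 is constructed for the purpose, with strong long range couplings and very long times. It fixes the best exponent valid for all Hamiltonians, and we have not determined the exponent of the short range Edwards–Anderson model.

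## V. Conclusions

For $N$ spins with heat-bath dynamics and arbitrary interactions, cooled from equilibrium, a thermal history reduces to one effective age with an error of order $N^{3/2}\ell$, uniformly in time. The narrowest possible thermal window of the response function has a relative width of order $N^{-3/2}$, and this width is attained. The imprint of the cooling survives undercooling after a recovery time that can be bounded without knowledge of the couplings.
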